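\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\ccm{\operatorname{CCM}}
\def\ccma{\operatorname{CCMA}}
\def\tp{\operatorname{tp}}
\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
\def\loc{\operatorname{loc}}
\def\ord{\operatorname{ord}}
\def\NS{\operatorname{NS}}
\def\alg{\operatorname{alg}}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\TT{\mathbb T}
\def\ep{\varepsilon}

\begin{document}

\title[Dynamical Mordell--Lang for compact complex manifolds]{The dynamical Mordell--Lang problem for automorphisms of compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

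\begin{abstract}
It is shown that the dynamical Mordell--Lang theorem for automorphisms does not extend from projective varieties to compact complex manifolds. For every integer polynomial $P$ of odd degree $d\geq 3$, an automorphism of a compact $d$-fold is constructed with an orbit that visits a rational curve exactly at the times $P(\ZZ)$. The Amerik--Campana theorem on Zariski dense orbits is also shown to fail in dimension three. On the other hand, the Zilber trichotomy for compact complex manifolds is used to prove dynamical Mordell--Lang for automorphisms of compact K\"ahler manifolds. This is unconditional up to dimension three, and in higher dimension it assumes the existence of good minimal models and the SYZ conjecture for symplectic varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Two theorems describe how the orbits of an automorphism $f$ of a complex projective variety $X$ sit in the Zariski topology. Amerik and Campana~\cite{AC} proved that some orbit is dense unless $f$ leaves a nonconstant rational map invariant. Bell, Ghioca and Tucker~\cite{BGT} proved that for every point $x$ and subvariety $V$ the {\em return set}
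$$\{n\in\ZZ: f^n(x)\in V\}$$
is the union of a finite set and finitely many arithmetic progressions. An automorphism with the latter property is said to satisfy {\em dynamical Mordell--Lang}; see~\cite{Xie} for a survey. The proof, like that of the Skolem--Mahler--Lech theorem which it generalises, moves the whole situation to a $p$-adic field.

Is the same true of compact complex manifolds, where no such move is possible? There is reason to expect so. Their first-order theory $\ccm$ is as tame as that of algebraically closed fields. With meromorphic dynamics in mind, Bays, Hils and Moosa~\cite{BHM} studied its expansion $\ccma$ by a generic automorphism, and found that the canonical base property and the Zilber dichotomy for finite-dimensional types carry over from difference fields. The Mordell--Lang theorem extends to complex tori~\cite{Pil00}, the theorem of Amerik and Campana holds for K\"ahler manifolds, and a dynamical Mordell--Lang principle for all sufficiently rigid spaces was suggested in~\cite{BGKT}. But the only general result we know of is the one that is valid in every noetherian space: a return set is a finite union of progressions together with a set of Banach density zero~\cite{BGT15}.

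Our main theorem is that this set of density zero can be infinite.
\begin{itemize}
\item[]
{\em For every $P\in\ZZ[t]$ of odd degree $d\geq3$, the set $P(\ZZ)$ is a return set of an automorphism of a compact complex manifold of dimension $d$.} (Theorem~\ref{main})
\end{itemize}
So there is an orbit in a compact threefold that meets a certain curve precisely when the time is a perfect cube. Dimension three is the least possible (Proposition~\ref{surfaces}), and the automorphism even belongs to a holomorphic action of $\CC^*$.

It is known that several commuting algebraic automorphisms can have complicated return sets in $\ZZ^d$, see~\cite{SY}. Our idea is to hide all but one of them in the fundamental group of a compact manifold. Compact quotients of toric varieties of infinite type have been used to describe Inoue surfaces~\cite{Oda} and their analogues in higher dimension~\cite{San,Tsu}, and our construction is modelled on the parabolic Inoue surface. What has to be arranged here is that a curve witnessing the bad return set survives as a {\em compact} curve in the quotient. A simpler quotient disposes of the other theorem:
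\begin{itemize}
\item[]
{\em there is an automorphism of a compact complex threefold with no Zariski dense orbit and no nonconstant invariant meromorphic map to a compact complex variety.} (Theorem~\ref{nodense})
\end{itemize}

The second half of the paper shows that the obstruction to dynamical Mordell--Lang is the absence of a K\"ahler metric, and not the absence of a $p$-adic model.
\begin{itemize}
\item[]
{\em Automorphisms of compact K\"ahler varieties of dimension at most three satisfy dynamical Mordell--Lang. Granted good minimal models and the SYZ conjecture, so do those of any dimension.} (Theorem~\ref{kahler})
\end{itemize}
We stress that above dimension three this statement is conditional. The two hypotheses are stated in Section~\ref{symplectic}, where their status is discussed. The proof follows the trichotomy for minimal types in $\ccm$. A binding group argument reduces fibrations with algebraic fibres to the theorem of Bell, Ghioca and Tucker, and tori are handled with linear recurrences. For trivial types, Hodge theory shows that the iterates of a subvariety have bounded volume. The minimal model program is used to assemble these pieces, in the manner of Nakayama and Zhang~\cite{NZ}.

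An appendix contains the triangulation needed for Theorem~\ref{main}.

\bigskip
\section{Dense and generic orbits}
\label{orbits}

\noindent
In this section we restate the problem and collect some reductions. Complex varieties are reduced and irreducible, while a {\em subvariety} is any closed analytic subset. A {\em fibration} is a dominant meromorphic map whose general fibres are irreducible. We write $a(X)$ for the algebraic dimension of~$X$.

\begin{definition}
A {\em system} $(X,f,x)$ consists of a compact complex variety, an automorphism, and a point whose orbit $\{f^n(x):n\in\ZZ\}$ is Zariski dense. It is {\em generic} if the return set to each proper subvariety is finite, and it is {\em K\"ahler} if $X$ is.
\end{definition}

\begin{lemma}
\label{basic}
Let $(X,f,x)$ be a system.
\begin{itemize}
\item[(i)] The orbit is still dense along any infinite one-sided progression. In particular it misses every proper subvariety that is invariant under an iterate of $f$.
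\item[(ii)] For $k>0$, the system $(X,f^k,x)$ is generic if and only if $(X,f,x)$ is.
\end{itemize}
\end{lemma}

\begin{proof}
The closure $Y$ of $\{f^{r+kn}(x):n\geq0\}$, where $k\neq0$, satisfies $f^k(Y)\subseteq Y$. Equality holds by noetherianity. So finitely many translates $f^j(Y)$ cover $X$, and $Y=X$. For~(ii), split a return set into residue classes modulo $k$ and consider the subvarieties $f^{-j}(V)$.
\end{proof}

We may therefore replace $f$ by an iterate whenever convenient.

Suppose $f$ is an automorphism of $X$ and $x$ is an arbitrary point. Let $Y$ be an irreducible component of the orbit closure that contains $x$, and choose $k>0$ with $f^k(Y)=Y$. The argument just given shows that $(Y,f^k,x)$ is a system. If it is generic then each residue class modulo $k$ is either contained in a given return set or meets it in a finite set. So {\em to prove dynamical Mordell--Lang on $X$ it suffices to prove that all systems on subvarieties of $X$ are generic}.

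Let $(X,f,x)$ be a system, $g$ an automorphism of $Y$, and $\pi:X\dashrightarrow Y$ a dominant meromorphic map with $\pi f=g\pi$. By Lemma~\ref{basic} the orbit misses the singularities of $X$ and the indeterminacy locus of $\pi$. So $(Y,g,\pi(x))$ is a system, which we call a {\em factor}. Factors of generic systems are generic, and the converse holds if $\pi$ is generically finite. In particular, using functorial resolution, we may take $X$ to be smooth. This preserves the K\"ahler property.

\begin{lemma}
\label{models}
Let $(X,f,x)$ be a K\"ahler system.
\begin{itemize}
\item[(i)] If $f$ descends along a fibration $X\dashrightarrow Y$ to a bimeromorphic map, then some bimeromorphic model of $Y$ is a K\"ahler factor.
\item[(ii)] If $f$ lifts along a dominant generically finite map $X'\dashrightarrow X$ to a bimeromorphic map, then some model of $X'$ carries a K\"ahler system with $(X,f,x)$ as a factor.
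\end{itemize}
\end{lemma}

\begin{proof}
In~(i) take the closure of the family of general fibres in the cycle space of $X$. It is preserved by the automorphism $f_*$, and is K\"ahler by~\cite{BV}. In~(ii) take the normal finite cover of $X$ bimeromorphic to $X'$. It is K\"ahler, and by its uniqueness the lift of $f$ is an automorphism. Any point above $x$ has a dense orbit.
\end{proof}

Part~(i) applies to the algebraic reduction $X\dashrightarrow X_{\alg}$. Smooth K\"ahler Moishezon varieties are projective, so by Lemma~\ref{basic} the theorem of~\cite{BGT}, applied to $f$ and $f^{-1}$, takes the following form.

\begin{fact}
\label{bgt}
A K\"ahler system on a Moishezon variety is generic.
\end{fact}

\begin{proposition}
\label{surfaces}
Automorphisms of compact complex varieties of dimension at most two satisfy dynamical Mordell--Lang.
\end{proposition}

\begin{proof}
Consider a system on a smooth $X$ of dimension at most two. By Fact~\ref{bgt} we may assume that $X$ is a nonprojective surface. No point is visited twice, so we need only consider curves. If $a(X)=0$ there are finitely many, and the orbit misses their union. If $a(X)=1$ then each irreducible curve lies in a fibre of the algebraic reduction. The induced orbit on the base curve is infinite, so no fibre is visited twice.
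\end{proof}

\bigskip
\section{Toric quotients and the failure of dynamical Mordell--Lang}
\label{counter}

\noindent
This section is devoted to the following theorem.

\begin{theorem}
\label{main}
Let $P\in\ZZ[t]$ have odd degree $d\geq3$. There exist a compact complex manifold $X$ of dimension $d$, an automorphism $f$ belonging to a holomorphic $\CC^*$-action on $X$, a point $x\in X$, and a rational curve $V\subset X$, such that
$$\{n\in\ZZ:f^n(x)\in V\}=P(\ZZ).$$
\end{theorem}

Moving $x$ along its orbit translates the return set, so we may assume that $P=c_1t+\dots+c_dt^d$.

We begin by encoding $P$ in a group. Let $R=\ZZ[\ep]/(\ep^{d+1})$ and $R_\RR=R\otimes\RR$, and write $g_k$ for the coefficient of $\ep^k$ in $g\in R_\RR$. The multiplicative group $G=1+\ep R$ is a lattice in $G_\RR=1+\ep R_\RR$. The formula
$$\log g=\sum_{k=1}^d\frac{(-1)^{k-1}}{k}\,p_k(g)\,\ep^k$$
defines an isomorphism of Lie groups $(p_1,\dots,p_d):G_\RR\to\RR^d$. Differentiating with respect to $\ep$ shows that each $p_k$ takes integer values on $G$. On the affine line
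$$L=\{1+s\ep:s\in\RR\}\subset G_\RR$$
we have $p_k(1+s\ep)=s^k$. Put $M=d|c_d|$ and
$$I=\sum_{k=1}^dc_kM^{d-k}p_k,\qquad
\Gamma=\{\gamma\in G: I(\gamma)=0,\ \ p_1(\gamma)\in M\ZZ\}.$$
Since the homomorphism $I:G_\RR\to\RR$ is integral on $G$, the group $\Gamma\cong\ZZ^{d-1}$ is a lattice in $\ker I$. Moreover
$$Q(s):=I(1+s\ep)=M^dP(s/M)$$
is a polynomial of odd degree $d$. Finally let $w=M^d/(dc_d)\in\ZZ$ and $\tau=1+w\ep^d$. Then $p_d(\tau)=dw$ and $p_k(\tau)=0$ for $k<d$, so that $I(\tau)=M^d$. For $u,n\in\ZZ$ the element $(1+u\ep)\tau^{-n}$ therefore lies in $\Gamma$ exactly when $M$ divides $u$ and $n=P(u/M)$. That is,
\begin{equation}
\label{encode}
\Gamma\tau^n\cap L\neq\emptyset\iff n\in P(\ZZ).
\end{equation}

Next we let $G$ act on $\TT=(\CC^*)^d$. It acts on $R\otimes\CC^*=\{(z_0,\dots,z_d)\}$ through multiplication in $R$, and this action fixes the coordinate $z_0$. We identify $\TT$ with the slice $z_0=e^{-1}$. Explicitly,
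$$(g\cdot z)_k=e^{-g_k}z_1^{g_{k-1}}\cdots z_{k-1}^{g_1}z_k\qquad(1\leq k\leq d).$$
The map
$$\ord:\TT\to G_\RR,\qquad \ord(z)=1-\sum_{k=1}^d\log|z_k|\,\ep^k,$$
satisfies $\ord(g\cdot z)=g\ord(z)$. Each $g$ acts as a group automorphism of $\TT$ followed by a translation. On the cocharacter lattice $\ep R$ that automorphism is multiplication by~$g$.

By Lemma~\ref{triangulation}, applied with $k=d-1$, the hyperplane $\{v\in\ep R_\RR:v_1=1\}$ has a locally finite $G$-invariant triangulation by unimodular lattice simplices. The cones over these simplices, together with their negatives and the origin, form a smooth $G$-invariant fan with support $\{v_1\neq0\}\cup\{0\}$. Let $U$ be the associated toric manifold, as in~\cite{Oda}. It is a Hausdorff complex manifold that contains $\TT$ as a dense open set, and the actions of $\TT$ and $G$ extend to it.

The point of this choice of fan is that $U$ compactifies exactly those subsets of $\TT$ that stay close to $L$ in the group $G_\RR$.

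\begin{lemma}
\label{bounded}
For $B\subseteq\TT$ the following are equivalent:
\begin{itemize}
\item[(i)] $B$ is relatively compact in $U$;
\item[(ii)] there is $C\geq1$ such that $|v_k|\leq C(1+|v_1|)$ for all $k$ and all $1+v\in\ord(B)$;
\item[(iii)] $\ord(B)\subseteq L\Omega$ for some compact $\Omega\subset G_\RR$.
\end{itemize}
\end{lemma}

\begin{proof}
The manifold $U$ is covered by charts $\CC^d$, one for each maximal cone. A subset of $\TT$ is bounded in such a chart if and only if its image under $\ord-1$ lies within bounded distance of the cone. So~(i) says that $\ord(B)-1$ lies within bounded distance of a finite union of cones of the fan. Any such union is contained in a set of the form $\{v:|v_k|\leq C|v_1|\text{ for all }k\}$. Conversely, by local finiteness, a set of this form is covered by finitely many cones. Hence~(i) and~(ii) are equivalent.

If $1+v=(1+s\ep)b$ with $b\in G_\RR$, then
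\begin{equation}
\label{coeff}
v_1=s+b_1,\qquad v_k=sb_{k-1}+b_k\quad(2\leq k\leq d),
\end{equation}
which shows that~(iii) implies~(ii).

Now assume~(ii), and let $1+v\in\ord(B)$. If $|v_1|\leq18C$ then $1+v$ lies in a fixed compact set, and we take $s=0$. Otherwise consider
$$F(y)=y^d+v_1y^{d-1}+\dots+v_d$$
on the real interval $|y+v_1|\leq9C$. There we have $|y|\geq|v_1|/2\geq2$, and so
$$\Big|\frac{F(y)}{y^{d-1}}-(y+v_1)\Big|\leq\frac{2C(1+|v_1|)}{|y|}\leq8C.$$
Hence $F$ changes sign on the interval, and has a real root $-s$ with $|s|\geq|v_1|/2$. Dividing $F$ by $y+s$ gives a factorisation $1+v=(1+s\ep)b$ with $b_d=0$. By~\eqref{coeff} we have $|b_{k-1}|\leq4C+|b_k|$ for $2\leq k\leq d$. So $b$ lies in a compact set that depends only on $C$.
\end{proof}

\begin{proposition}
\label{proper}
The action of $\Gamma$ on $U$ is free, properly discontinuous and cocompact.
\end{proposition}

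\begin{proof}
Let $O\subset U$ be open and relatively compact, and let $\Omega$ be given by Lemma~\ref{bounded} for $O\cap\TT$. Suppose $\gamma\in\Gamma$ and $\gamma O\cap O\neq\emptyset$. This open set meets $\TT$, so
\begin{equation}
\label{overlap}
\gamma(1+s\ep)b=(1+s'\ep)b'
\end{equation}
for some $s,s'\in\RR$ and $b,b'\in\Omega$. Applying $I$ shows that $Q(s')-Q(s)$ is bounded independently of $\gamma$.

We claim that ${s'}^k-s^k$ is then bounded for $1\leq k\leq d$. If $|s|$ is at most a given constant then $s'$ is bounded too, and the claim is clear. If $|s|$ is large then so is $|s'|$, and {\em because $d$ is odd} the two have the same sign. By Cauchy's mean value theorem,
$${s'}^k-s^k=\frac{k\xi^{k-1}}{Q'(\xi)}\big(Q(s')-Q(s)\big)$$
for some $\xi$ between $s$ and $s'$. The fraction is bounded for large $|\xi|$, which proves the claim.

Applying $p_k$ to~\eqref{overlap}, we now see that every $p_k(\gamma)$ is bounded. So there are finitely many possibilities for $\gamma$, and the action is properly discontinuous. It is free because $\Gamma$ has no torsion.

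Choose a compact set $\Omega_0$ with $\Gamma\Omega_0=\ker I$, and let $B=\ord^{-1}(L\Omega_0)$. As $Q:\RR\to\RR$ is onto, we have $G_\RR=L\cdot\ker I$ and hence $\Gamma B=\TT$. The closure $\overline B\subset U$ is compact by Lemma~\ref{bounded}. Its translates form a locally finite family, so $\Gamma\overline B$ is closed. It is also dense, and is therefore all of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{proper}, $X=U/\Gamma$ is a compact complex manifold of dimension $d$. The action of $\CC^*$ on the coordinate $z_d$ commutes with $G$, and so descends to $X$. The element $\tau$ acts as $e^{-w}\in\CC^*$. Let $f$ be the induced automorphism of $X$, and let $x$ be the image of $\mathbf 1=(1,\dots,1)$.

Both $\ep$ and $-\ep$ span rays of the fan. So $t\mapsto(t,1,\dots,1)$ extends to a holomorphic map $\PP^1\to U$ that sends $0$ and $\infty$ outside $\TT$. Let $V$ be the image of $\PP^1$ in $X$. Then $f^n(x)\in V$ if and only if $g\cdot\mathbf 1$ has the form $(t,1,\dots,1)$ for some $g\in\Gamma\tau^n$. Since $g\cdot\mathbf 1=(e^{-g_1},\dots,e^{-g_d})$, this happens exactly when $\Gamma\tau^n$ meets $L$. We conclude by~\eqref{encode}.
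\end{proof}

\bigskip
\section{A threefold without dense orbits}

\noindent
The theorem of Amerik and Campana~\cite[Th\'eor\`eme~4.1]{AC} implies that an automorphism $f$ of a compact K\"ahler manifold $X$ either has a Zariski dense orbit or admits a dominant meromorphic map $\pi:X\dashrightarrow Y$ with $\dim Y>0$ and $\pi f=\pi$. We show that the K\"ahler hypothesis cannot be dropped, even if $Y$ is allowed to be any compact complex variety. The manifold we use is of the kind constructed by Bosio~\cite{Bos}.

\begin{theorem}
\label{nodense}
There is an automorphism $f$ of a compact complex threefold $X$ such that no orbit is Zariski dense, and every meromorphic map $\pi$ from $X$ to a compact complex variety with $\pi f=\pi$ is constant.
\end{theorem}

\begin{proof}
On $(\PP^1)^3$ let $\gamma(z)=(2z_1,3z_2,5z_3)$, and let $m(z)\in[-\infty,\infty]$ be the median of $\log_2|z_1|$, $\log_3|z_2|$ and $\log_5|z_3|$. The open set $U=m^{-1}(\RR)$ consists of the points with at most one coordinate equal to $0$ and at most one equal to $\infty$. The map $m:U\to\RR$ is proper and $m\circ\gamma=m+1$. So $X=U/\gamma^\ZZ$ is a compact complex manifold. Let $f$ be induced by $z\mapsto(z_1,z_2,7z_3)$.

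If $z_1,z_2\in\CC^*$ then the orbit of $z$ lies in the compact curve $\{(z_1,z_2)\}\times\PP^1\subset U$. All other orbits lie in a $\gamma$-invariant hypersurface of $U$. So no orbit is dense in $X$.

Suppose $\pi:X\dashrightarrow Y$ is dominant and invariant, with $\dim Y>0$. The complement of $U$ has codimension two, so meromorphic functions on $U$ are rational. As $\gamma$ generates a Zariski dense subgroup of $(\CC^*)^3$, we get $a(X)=0$, and $Y$ is not a curve. The lift of $\pi$ to $U$ is constant on a general curve $\{(z_1,z_2)\}\times\PP^1$, since it is constant on an infinite orbit there. So it is a meromorphic map $\phi(z_1,z_2)$ of the first two variables, and $\dim Y=2$.

Since $\{(0,\infty)\}\times\CC^*\subset U$, the map $\phi$ is meromorphic on a neighbourhood of the closed unit bidisc in the coordinates $(z_1,y)$, where $y=1/z_2$. It is invariant under $(z_1,y)\mapsto(2z_1,y/3)$. For each $N$ there is a nonempty open set of points whose first $N$ iterates under this map stay inside the bidisc. For a general point of this set, these iterates are $N$ isolated points of one fibre of $\phi$. But the graph of $\phi$ over the closed bidisc is compact and semianalytic. So its fibres over $Y$ have a bounded number of connected components~\cite[Theorem~3.14]{BM}, a contradiction.
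\end{proof}

\bigskip
\section{Algebraic fibres and complex tori}

\noindent
We now turn to K\"ahler varieties, and begin with two unconditional results. We work in a sufficiently saturated model of $\ccm$, with the notation of~\cite{BHM}. In particular $K$ is the interpretation of the complex field. For stability theory we refer to~\cite{Pil96}. Recall that a compact K\"ahler variety of positive dimension is {\em simple} if it is not covered by proper subvarieties of positive dimension.

\begin{fact}[See \cite{Pil00,Moo,MP}]
\label{mt}\mbox{}
\begin{itemize}
\item[(i)] Every minimal type is one-based or nonorthogonal to $K$.
\item[(ii)] If $a$ is generic in $X$ and $r:X\dashrightarrow X_{\alg}$ is the algebraic reduction, then $\dcl(a)\cap\dcl(K)=\dcl(r(a))$. The type of $a$ is almost $K$-internal if and only if $X$ is Moishezon.
\item[(iii)] If the very general fibres of a fibration $\pi$ of compact K\"ahler varieties are Moishezon, then $\tp(a/\pi(a))$ is $K$-internal for generic $a$.
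\item[(iv)] A compact K\"ahler variety is simple if and only if its generic type is minimal. In that case either it is a curve, or its generic point is interalgebraic with that of a complex torus, or its generic type is trivial.
\end{itemize}
\end{fact}

\begin{proposition}
\label{internal}
Let $(X,f,x)$ be a K\"ahler system and $\pi:X\dashrightarrow Y$ a fibration onto a generic K\"ahler factor. If the very general fibres of $\pi$ are Moishezon, then $(X,f,x)$ is generic.
\end{proposition}

\begin{proof}
Let $r:X\dashrightarrow X_{\alg}$ and $s:Y\dashrightarrow Y_{\alg}$ be the algebraic reductions, so that $s\pi=tr$ for a rational map $t$. By Lemma~\ref{models} and Fact~\ref{bgt} we may take $X_{\alg}$ to be a generic factor. Fix a generic point $a$ of $X$, and put $b=\pi(a)$ and $e=r(a)$.

We first note that $\tp(a/be)$ is isolated. By stable embeddedness of $K$ and Fact~\ref{mt}(ii), it has the same realisations as $\tp(a/bK)$. These form an orbit of the binding group of the $K$-internal type $\tp(a/b)$, and so they form a definable set. By quantifier elimination there is thus a proper subvariety $D\subset X$ such that every point outside $D$ that lies over $(b,e)$ is generic in $X$.

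Let $V\subsetneq X$ be irreducible with infinite return set. We show that $V\subseteq D$. Since $Y$ and $X_{\alg}$ are generic factors, $V$ dominates both. So we can choose a generic point $c$ of $V$ with $\pi(c)=b$, and then $e'=r(c)$ is generic in $X_{\alg}$. As $t(e')=s(b)=t(e)$, the points $e$ and $e'$ have the same type over $s(b)$. They lie in $\dcl(K)$, so by stable embeddedness again they have the same type over $b$. Conjugating $c$ over $b$, we may assume that it lies over $(b,e)$. It is not generic in $X$, and hence $c\in D$.

The same applies to every $f^n(V)$. But the union of these contains the whole orbit, which therefore lies in $D$. This contradicts density, so no such $V$ exists.
\end{proof}

\begin{proposition}
\label{tori}
Every system $(A,f,x)$ on a complex torus is generic.
\end{proposition}

\begin{proof}
Suppose $V\subsetneq A$ is irreducible with infinite return set, and let $A_0$ be its connected stabiliser. By Ueno~\cite[Theorem~10.9]{Uen}, $V/A_0$ lies in a translate of an abelian subvariety of $A/A_0$. If that subvariety is all of $A/A_0$ then $V$ does not dominate $A_{\alg}$, contrary to Fact~\ref{bgt}. So $V\subseteq y+A_1$ for a proper subtorus $A_1$, and we may take $y$ in the orbit.

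The map $f$ is affine and $\operatorname{End}(A)$ is a finitely generated group. So the orbit lies in a finitely generated group $\Lambda\subset A$, and $f^n(x)-y$ satisfies a monic integral linear recurrence with constant term $\pm1$. The image of this sequence in $\Lambda/(\Lambda\cap A_1)$ vanishes infinitely often. Its torsion coordinates are periodic, and the Skolem--Mahler--Lech theorem applies to its free coordinates. Hence it vanishes along an infinite progression, which contradicts Lemma~\ref{basic}.
\end{proof}

\bigskip
\section{Symplectic varieties and trivial minimal types}
\label{symplectic}

\noindent
A {\em primitive symplectic variety} is a normal compact K\"ahler variety $Z$ with rational singularities and $H^1(Z,\mathcal O_Z)=0$, whose smooth locus carries a holomorphic symplectic form $\eta$ that spans its space of holomorphic $2$-forms. We write $2m=\dim Z$, and $\NS$ for the space of rational $(1,1)$-classes.

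\begin{fact}[{\cite[\S\S2, 5, 6]{BL}}]
\label{bbf}
The space $H^2(Z,\QQ)$ is a pure Hodge structure that injects into the cohomology of any resolution. It has a nondegenerate rational quadratic form $q$ of signature $(3,b_2-3)$ such that $\int\beta^{2m}=c\,q(\beta)^m$ for a constant $c>0$. The form $q$ is positive definite on the real plane determined by $\eta$. The orthogonal complement of this plane is $H^{1,1}$, and there $q(\beta)$ is a positive multiple of $\int\beta^2(\eta\bar\eta)^{m-1}$. If $q$ takes a positive value on $\NS(Z)$ then $Z$ is projective.
\end{fact}

\begin{fact}[{\cite[Theorem~A]{BGL}}]
\label{decomp}
A compact K\"ahler variety with terminal singularities and torsion canonical class has a finite cover, \'etale in codimension one, which is a product of a complex torus, primitive symplectic varieties, and Moishezon Calabi--Yau varieties. Only the torus factor has nonzero holomorphic $1$-forms or vector fields on its smooth locus.
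\end{fact}

Call a normal variety {\em strongly $\QQ$-factorial} if every reflexive sheaf of rank one on it has an invertible reflexive power. Our hypotheses are the following.
\begin{itemize}
\item[(GM$_n$)] Every nonuniruled compact K\"ahler manifold of dimension at most $n$ is bimeromorphic to a strongly $\QQ$-factorial compact K\"ahler variety with terminal singularities and semiample canonical class.
\item[(SYZ$_n$)] If $Z$ is a nonprojective primitive symplectic variety of dimension at most $n$, and $q$ vanishes on a nonzero element of $\NS(Z)$, then $Z$ is bimeromorphic to a variety fibred in abelian varieties over a projective base.
\end{itemize}
For $n=3$ both are theorems. The first is proved in~\cite{HP,CHP}. (We use strong $\QQ$-factoriality only for symplectic varieties, which in this range are surfaces.) The second is the classical construction of elliptic fibrations on K3 surfaces. In higher dimension, abundance for K\"ahler varieties has recently been announced in~\cite{OAI}, subject to logarithmic Iitaka subadditivity; see also~\cite{HL}. The SYZ conjecture for nef classes on {\em smooth} hyperk\"ahler varieties is proved in~\cite{EM}. We need the singular case as well, and we make no use of these preprints.

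Say that a primitive symplectic variety $Z$ is {\em definite} if it is strongly $\QQ$-factorial and $q$ is negative definite on $\NS(Z)$. In the next two lemmas $S$ is a compact K\"ahler manifold bimeromorphic to a definite $Z$. We let $T=T(S)$ be the smallest subspace of $H^2(S,\QQ)$ whose complexification contains $\eta$. Pulling back to a common resolution identifies $T$ with $\NS(Z)^\perp$. So $T\cap\NS(S)=0$, and $T$ inherits a nondegenerate form $q$ of signature $(3,\dim T-3)$ with $\int_S\beta^{2m}=c\,q(\beta)^m$.

\begin{lemma}
\label{nonef}
We have $H^2(S,\QQ)=T\oplus\NS(S)$, and the only nef class in $\NS(S)_\RR$ is zero. In particular $a(Z)=0$.
\end{lemma}

\begin{proof}
The form dual to $q$ lies in $\operatorname{Sym}^2T$, and gives a rational $(2,2)$-class $\kappa$ on $S$. Consider the rational pairing $\int\beta\beta'\kappa^{m-1}$ on $H^2(S,\QQ)$. Up to a nonzero constant, its quadratic form on $T$ is $\Delta^{m-1}(q^m)$, where $\Delta$ is the Laplacian of $q$. This is a nonzero multiple of $q$, because $\Delta(q^k)=2k(2k+\dim T-2)q^{k-1}$. So $T$ has an orthogonal complement. Being orthogonal to $\eta$ and $\bar\eta$, this complement is of type $(1,1)$, and so it equals $\NS(S)$.

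Let $\nu\in\NS(S)_\RR$ be nef. After pulling back we may assume that there is a projective bimeromorphic morphism $\pi:S\to Z$. By strong $\QQ$-factoriality, $\nu+E=\pi^*\nu'$ for some $\nu'\in\NS(Z)_\RR$ and some exceptional real divisor $E$. The negativity lemma gives $E\geq0$. The class of the positive form $\theta=(\eta\bar\eta)^{m-1}$ comes from $Z$, so $\int E\cdot\pi^*\nu'\cdot\theta=0$. Hence
$$\int(\pi^*\nu')^2\theta=\int\nu\,(\nu+E)\,\theta\geq0.$$
Definiteness forces $\nu'=0$. Then $-E$ is nef and $E$ is effective, so $\nu=0$.

A nonconstant meromorphic function would give a nonzero nef divisor class on some model $S$. So $a(Z)=0$.
\end{proof}

The first assertion of the next lemma is the familiar appearance of Salem polynomials, as in McMullen~\cite{McM} and Oguiso~\cite{Ogu}.

\begin{lemma}
\label{salem}
Let $\phi$ be a Hodge isometry of $T$ of infinite order that preserves a lattice. Its characteristic polynomial is irreducible, and has exactly two roots $\lambda^{\pm1}$ off the unit circle, which are real. If $\lambda>0$ then $\phi$ lies on a one-parameter group $\phi^s$ of Hodge isometries of $T_\RR$ such that
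$$\int_V(\phi^s\beta+\nu)^{\dim V}=\int_V(\beta+\nu)^{\dim V}$$
for all $\beta\in T_\RR$, $\nu\in\NS(S)_\RR$, and irreducible subvarieties $V\subseteq S$.
\end{lemma}

\begin{proof}
Write $\phi\eta=\alpha\eta$, so that $|\alpha|=1$. By minimality of $T$, the minimal polynomial of $\alpha$ annihilates $\phi$. So $\phi$ is semisimple, and its eigenvalues are the conjugates of $\alpha$, all with the same multiplicity. By Kronecker's theorem one of them has modulus greater than one. The sum of the eigenspaces of such eigenvalues is real and totally isotropic. It lies in $T^{1,1}$, which has signature $(1,\dim T-3)$, and so it is a line. Since the eigenvalues of an isometry are stable under inversion, the first assertion follows.

Choose Galois conjugate eigenvectors $e_\mu\in T\otimes\overline\QQ$, indexed by the eigenvalues. Then $e_\alpha$ has type $(2,0)$, $e_{1/\alpha}$ has type $(0,2)$, and the others have type $(1,1)$. For $\nu_1,\dots,\nu_j\in\NS(S)$ consider the algebraic number
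$$\int_V\nu_1\cdots\nu_j\prod_\mu e_\mu^{k_\mu}.$$
If it is nonzero then $k_\alpha=k_{1/\alpha}$, for reasons of type. Its Galois conjugates are then nonzero too, so $k_\mu=k_{1/\mu}$ for every $\mu$. All these numbers are therefore preserved by $\phi^se_\mu:=\exp(s\log\mu)e_\mu$, where $\log$ is the principal branch.
\end{proof}

For the rest of the paper we assume (GM$_n$) and (SYZ$_n$).

\begin{lemma}
\label{trivial}
A simple compact K\"ahler manifold $S$ of dimension at most $n$ with trivial generic type is bimeromorphic to a definite primitive symplectic variety.
\end{lemma}

\begin{proof}
As $S$ is simple and is not a curve, it is not uniruled and $a(S)=0$. So the model $Z$ given by (GM$_n$) has torsion canonical class. The cover in Fact~\ref{decomp} is again simple with trivial generic type. It therefore has a single factor, and this factor is symplectic. By Kodaira's criterion $S$ has a nonzero holomorphic $2$-form, whose pullback must be the symplectic form. Thus $Z$ is itself primitive symplectic. It is neither projective nor fibred, so it is definite by Fact~\ref{bbf} and (SYZ$_n$).
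\end{proof}

We will use two results of Fujiki and Lieberman, see~\cite{Fuj,Lie}. In a compact K\"ahler manifold the cycles of given dimension and volume form a compact analytic family. And an automorphism that fixes a K\"ahler class has an iterate in the identity component of the automorphism group, which is trivial if the manifold is nonuniruled with $b_1=0$.

\begin{proposition}
\label{pairs}
Let $S_1,S_2$ be as in Lemma~\ref{trivial}.
\begin{itemize}
\item[(i)] Every system $(S_1,f_1,x_1)$ is generic.
\item[(ii)] Every system $(S_1\times S_2,f_1\times f_2,(x_1,x_2))$ is generic.
\end{itemize}
\end{proposition}

\begin{proof}
For~(i) we drop the subscripts. The map $\phi=f^*|_T$ preserves $q^m$ and the positive plane of $\eta$, so it is a Hodge isometry. After iterating, either $\phi$ is the identity or Lemma~\ref{salem} applies with $\lambda>0$. In both cases $\phi\oplus\operatorname{id}_{\NS}$ preserves the K\"ahler cone. Indeed, by Demailly and P\u aun~\cite{DP} that cone is a connected component of the set of real $(1,1)$-classes $\omega$ with $\int_V\omega^{\dim V}>0$ for all $V$, and so it is preserved by the connected group $\phi^s\oplus\operatorname{id}_{\NS}$.

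It follows that $\operatorname{id}_T\oplus f^*|_{\NS}$ preserves the K\"ahler cone too. Write a K\"ahler class as $\omega=\beta+\nu$ according to Lemma~\ref{nonef}. If the classes $(f^*)^j\nu$ were unbounded, a limit of multiples of $\beta+(f^*)^j\nu$ would be a nonzero nef class in $\NS(S)_\RR$, and there is none. As $\nu$ ranges over an open set and $f^*$ preserves a lattice, $f^*|_{\NS}$ has finite order. Iterating again, we may assume it is the identity. Then $\phi$ is not the identity, for otherwise $f$ would fix $\omega$ and have finite order.

Let $V\subset S$ be irreducible with $0<\dim V<\dim S$. By Lemma~\ref{salem} all the $f^j(V)$ have the same volume, so they belong to a compact family of cycles. Since $S$ is simple, this family sweeps out a proper subvariety. If the orbit met $V$ it would lie in that subvariety. So it misses $V$. It also visits no point twice, and~(i) is proved.

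For~(ii), iterate so that each $f_i$ is normalised as above. Suppose $V\subsetneq S_1\times S_2$ is irreducible with infinite return set. By~(i) it dominates both factors, and by simplicity it is generically finite over them. A K\"ahler resolution $\widetilde V$ is thus simple with trivial generic type, and Lemma~\ref{trivial} applies to it. The projections identify $T(S_1)$ and $T(S_2)$ with $T=T(\widetilde V)$, and the three quadratic forms are proportional because their $m$th powers are. So $f_1$ and $f_2$ induce Hodge isometries $\phi_1$ and $\phi_2$ of $T$.

We claim that $\phi_1^k=\phi_2^l$ for some integers $k>0$ and $l\neq0$. By minimality of $T$, its algebra of Hodge endomorphisms embeds in $\CC$ through the action on $\eta$. So it is a number field, equal to $\QQ(\phi_1)$ by Lemma~\ref{salem}, in which $\phi_1$ and $\phi_2$ are units of infinite order. Its embeddings correspond to the eigenvectors $e_\mu$ of $\phi_1$. If $|\mu|=1$ then $q(e_\mu,\overline{e_\mu})\neq0$, so the eigenvalue of $\phi_2$ on $e_\mu$ also has modulus one. Only two embeddings remain. By the product formula the images of $\phi_1$ and $\phi_2$ in the logarithmic unit lattice lie on a line, and the claim follows.

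Let $g=f_1^k\times f_2^l$. By Lemma~\ref{salem} applied to $\widetilde V$, all the $g^j(V)$ have the same volume for a product metric. So they lie in a definable family. Suppose infinitely many of them are distinct. By saturation the family then has a member $V_e$ that is irreducible, generically finite over both factors, and not $0$-definable. If $(c_1,c_2)$ is generic in $V_e$ over $e$, then each $c_i$ is independent from $e$ and $c_2\in\acl(c_1e)$. Triviality gives $c_2\in\acl(c_1)$. But then $V_e=\loc(c_1,c_2)$ is $0$-definable, a contradiction. So after multiplying $k$ and $l$ by a common integer we have $g(V)=V$.

By Lemma~\ref{basic}, $k\neq l$. Choose $r$ such that $r+kj$ is a return time for infinitely many $j$. Applying $g^{-j}$ gives
$$\big(f_1^r(x_1),\,f_2^{r+(k-l)j}(x_2)\big)\in V$$
for these $j$. So $V$ has an infinite fibre over $f_1^r(x_1)$. But the points of $S_1$ over which $V$ has an infinite fibre form a proper $f_1^k$-invariant subvariety. This contradicts Lemma~\ref{basic}.
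\end{proof}

\bigskip
\section{Dynamical Mordell--Lang in the K\"ahler case}

\noindent
We can now put the pieces together.

\begin{theorem}
\label{kahler}
Assume {\rm(GM$_n$)} and {\rm(SYZ$_n$)}. Then every automorphism of a compact K\"ahler variety of dimension at most $n$ satisfies dynamical Mordell--Lang. In particular this holds unconditionally in dimension at most three.
\end{theorem}

A definite symplectic variety need not be simple, so one more reduction is required. It is an equivariant form of a semisimplicity result of Campana, Oguiso and Peternell~\cite[\S2]{COP}.

\begin{lemma}
\label{semisimple}
Let $f$ be a bimeromorphic self-map of a definite primitive symplectic variety $Z$. Then some iterate of $f$ lifts to a generically finite cover $Z'$ such that either
\begin{itemize}
\item[(i)] $Z'$ is bimeromorphic to a complex torus, or
\item[(ii)] the lift descends along fibrations $Z'\dashrightarrow S_i$, where the $S_i$ are simple with trivial generic type and $Z'\dashrightarrow\prod_iS_i$ is dominant and generically finite.
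\end{itemize}
\end{lemma}

\begin{proof}
Since $a(Z)=0$, a smooth model of $Z$ has finitely many prime divisors. By purity of the branch locus, every normal finite cover is \'etale over the complement of their union, and the fundamental group of this complement is finitely generated. So up to bimeromorphism $Z$ has finitely many covers of each degree. Pulling back by $f$ permutes them. Hence {\em every} cover admits a lift of some iterate of $f$.

Let $z$ be generic in $Z$. As $\tp(z)$ has finite rank, some nonalgebraic $z'\in\dcl(z)$ has a type that is internal to the conjugates of a minimal type. By Fact~\ref{mt}(i) and~(ii) that minimal type is one-based, since $a(Z)=0$. So $\tp(z')$ is one-based, and $\acl(z')$ contains an element $b$ of $U$-rank one.

The code of the finite set of conjugates of $b$ over $z$ defines a dominant map $Z\dashrightarrow Y$ with $\dim Y>0=a(Y)$. A smooth K\"ahler model of $Y$ has a nonzero $2$-form, and its pullback is a multiple of $\eta$. So $\dim Y=\dim Z$. Therefore $\acl(z)=\acl(b_1,\dots,b_r)$ for some independent conjugates $b_i$ of $b$.

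Suppose $\tp(b)$ is nontrivial. By Fact~\ref{mt}(iv), $z$ is interalgebraic with the generic point $y$ of a torus. This torus has algebraic dimension zero, and so has no divisors. By purity $Z'=\loc(z,y)$ is bimeromorphic to an \'etale cover of it, which gives~(i).

Suppose $\tp(b)$ is trivial, and let $Z'$ be the locus of $c=(z,b_1,\dots,b_r)$. Replace $b_i$ by a generator of $\dcl(c)\cap\acl(b_i)$, so that it defines a fibration $\pi_i:Z'\dashrightarrow S_i$. Let $f'$ be a lift of an iterate of $f$. By triviality each $\pi_i(f'(c))$ is interalgebraic with some $b_j$. They are then interdefinable, since both define fibrations. So $f'$ permutes the $r$ fibrations, and an iterate preserves each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kahler}]
By Section~\ref{orbits} it is enough to show that every K\"ahler system $(X,f,x)$ of dimension at most $n$ is generic. We will pass to iterates freely. Whenever we pass to a cover or to the base of a fibration, Lemma~\ref{models} makes it a K\"ahler system.

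The rational quotient of $X$ is canonical, so $f$ descends to it. Its fibres are rationally connected and hence Moishezon~\cite{Cam}, and its base is not uniruled~\cite{GHS}. By Proposition~\ref{internal} we may therefore assume that $X$ is smooth and not uniruled. Then $\kappa(X)\geq0$ by (GM$_n$). By~\cite[Theorem~A]{NZ}, $f$ acts with finite order on the base of the Iitaka fibration. As there is a dense orbit, $\kappa(X)=0$. So the model $X_0$ given by (GM$_n$) has torsion canonical class.

Let $W=\prod W_i$ be the cover of $X_0$ given by Fact~\ref{decomp}. Both $X_0$ and $W$ are terminal with torsion canonical class, so their bimeromorphic self-maps are isomorphisms in codimension one. In particular $f$ induces an outer automorphism of the fundamental group of the smooth locus of $X_0$. That group has finitely many subgroups of each index, so an iterate of $f$ lifts to $W$.

The lift acts by conjugation on the finite-dimensional algebra of endomorphisms of the tangent sheaf of $W$. By the last sentence of Fact~\ref{decomp}, there are no nonzero homomorphisms between the summands coming from distinct factors. So the projections onto these summands are central idempotents. There are finitely many central idempotents, and so an iterate of the lift fixes them all and descends to each $W_i$. We may thus assume that our system is a product of systems on models of the $W_i$.

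By Proposition~\ref{internal} we may delete the Moishezon factors. Consider a remaining symplectic factor. The model given for it by (GM$_n$) is again primitive symplectic, because its canonical class is torsion and so the section $\eta^m$ has no zeros. If this model is not definite then by Fact~\ref{bbf} and (SYZ$_n$) it is bimeromorphically fibred in abelian varieties over a projective base. The general fibres of its algebraic reduction lie in these abelian varieties, and so are Moishezon. Two applications of Proposition~\ref{internal} delete this factor as well.

What is left is a torus and some definite factors. Applying Lemma~\ref{semisimple} to the latter, we reduce to a product system on
$$A\times S_1\times\dots\times S_r,$$
where $A$ is a torus and the $S_i$ are simple K\"ahler manifolds with trivial generic type. Here we use that bimeromorphic self-maps of tori are automorphisms.

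Let $V$ be an irreducible subvariety with infinite return set, and let $(y,c_1,\dots,c_r)$ be a generic point of $V$. By Propositions~\ref{tori} and~\ref{pairs}, $y$ is generic in $A$ and the $c_i$ are pairwise independent generic points of the $S_i$. By triviality the $c_i$ are independent. Moreover $\tp(y)$ is orthogonal to every trivial minimal type, for otherwise $A$ would have an infinite definable quotient group internal to such a type. So $y,c_1,\dots,c_r$ are independent and $V$ is the whole product. The system is therefore generic.
\end{proof}

\appendix

\bigskip
\section{An invariant triangulation}

\noindent
Let $H_k=1+\ep\RR[\ep]/(\ep^{k+1})$, a real affine space of dimension $k$. Its integer points form a free abelian group $G_k$ under multiplication, and $G_k$ acts on $H_k$ by affine maps. In Section~\ref{counter}, multiplication by $\ep$ identifies $H_{d-1}$ with the hyperplane $v_1=1$, on which $G$ acts through $G_{d-1}$.

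\begin{lemma}
\label{triangulation}
The space $H_k$ has a locally finite $G_k$-invariant triangulation by unimodular simplices with vertex set $G_k$.
\end{lemma}

\begin{proof}
We use induction, the case $k=0$ being trivial. The truncation $G_k\to G_{k-1}$ has kernel $1+\ZZ\ep^k$, and it has a homomorphic section $s$ because $G_{k-1}$ is free abelian. Extend $s$ affinely over each simplex to a section $H_{k-1}\to H_k$. Since the action is affine, $s(gh)=s(g)s(h)$ for $g\in G_{k-1}$ and $h\in H_{k-1}$. The homeomorphism
$$H_{k-1}\times\RR\to H_k,\qquad(h,y)\mapsto s(h)+y\ep^k,$$
is an integral affine isomorphism over each simplex. It carries the product action of $G_{k-1}\times\ZZ$ to the action of $G_k$. So it suffices to triangulate $H_{k-1}\times\RR$.

Order $G_{k-1}$ lexicographically. This order is invariant, because multiplication by $g\in G_{k-1}$ does not change the lowest term of a difference $h-h'$. If $\Delta$ has vertices $h_0<\dots<h_{k-1}$ and $j\in\ZZ$, cut the prism $\Delta\times[j,j+1]$ into the simplices with vertices
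$$(h_0,j),\dots,(h_i,j),(h_i,j+1),\dots,(h_{k-1},j+1)\qquad(0\leq i<k).$$
These are unimodular, agree along common faces, and are permuted by $G_{k-1}\times\ZZ$.
\end{proof}

\end{document}
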